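# A short proof of the Barankin bounds for a sparse vector in Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung, Ben-Haim, Hlawatsch and Eldar gave lower and upper bounds on the least mean-squared error of an unbiased estimator of a sparse Gaussian mean. The exact value was later found with reproducing kernel Hilbert spaces. We give a short elementary proof of the exact value and deduce both bounds in a few lines. The proof expands one finite product and differentiates the unbiasedness condition once.

## 1. The theorem and earlier proofs

Let $1\le S<N$, and let $\mathcal X_S$ be the set of vectors in $\mathbb R^N$ with at most $S$ nonzero entries. We observe
$$y\sim\mathcal N(x,\sigma^2I_N),\qquad x\in\mathcal X_S,$$
with $\sigma>0$ known. Write $p_x$ for the density of $y$ and $\mathbb E_x$ for the corresponding expectation. A measurable estimator $U=U(y)\in\mathbb R^N$ is *unbiased* if, for every $x\in\mathcal X_S$, it is integrable under $p_x$ and $\mathbb E_xU=x$. No other regularity is assumed.

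Fix $a\in\mathcal X_S$. The *Barankin bound* at $a$ is
$$B(a)=\inf_{U\text{ unbiased}}\mathbb E_a\|U-a\|^2 .$$
Throughout, $K$ is a set of exactly $S$ indices containing the support of $a$, and $\xi=\min_{l\in K}|a_l|$. The main result of [1] is the following pair of bounds.

**Theorem A** ([1, Theorems 3 and 4]). *If $\|a\|_0<S$, then $B(a)=N\sigma^2$. If $\|a\|_0=S$, then*
$$S+(N-S-1)e^{-\xi^2/\sigma^2}\;\le\;\frac{B(a)}{\sigma^2}\;\le\;S+(N-S)\Big[1-\prod_{l\in K}g(a_l;\sigma^2)\Big],$$
*where*
$$g(t;\sigma^2)=\frac{2}{\sqrt{2\pi\sigma^2}}\int_0^\infty e^{-(u^2+t^2)/(2\sigma^2)}\sinh\Big(\frac{ut}{\sigma^2}\Big)\tanh\Big(\frac{ut}{\sigma^2}\Big)\,du .$$

In [1] the product is printed over the support of $a$. When $\|a\|_0<S$ it must be read over $K$. Since $g(0;\sigma^2)=0$, this gives the value $N\sigma^2$ that [1] states for that case.

### Known proofs and stronger results

1. **The original proof** appears in [2]. The lower bound is a limit of Hammersley–Chapman–Robbins bounds with $N$ test points, which involve the pseudoinverse of an $N\times N$ matrix. The upper bound comes from a separate optimization over estimators with prescribed symmetries.
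2. **A stronger lower bound**, with $N-S$ in place of $N-S-1$, is due to Schmutzhard, Jung, Hlawatsch, Ben-Haim and Eldar [3]. They express the minimum variance as a norm in a reproducing kernel Hilbert space (RKHS), restrict to a coordinate subspace, construct an isometry with a second RKHS, and apply the Cramér–Rao inequality.
3. **The exact value of $B(a)$ and the optimal estimator** were found by Schmutzhard, Jung and Hlawatsch [4]; see [5, 6] for full accounts. This is the best known result. Its proof rests on a characterization of the RKHS of the sparse model. It also treats prescribed nonzero bias, which we do not consider.

### What is new

The contribution is the proof. We prove Theorem B below directly and deduce Theorem A from it. The minimum value and the optimal estimator in Theorem B are those of [4–6], up to the form in which they are written.

The proof needs no RKHS theory, infinite series, matrix inversion or variational problem, and it uses no result of [1–6]. One computation gives both bounds, the improvement in [3], uniqueness of the optimum, and the case $\|a\|_0<S$.

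The guiding principle is classical: an unbiased estimator built linearly from likelihood ratios and their derivatives is locally optimal (Barankin [7], Stein [8]; see also [9, Chapter 2]). We prove the instance that we need.

## 2. An exact identity

Replacing $y,x,a,U$ by their quotients by $\sigma$ divides mean-squared errors by $\sigma^2$. Also, $g(t;\sigma^2)=g(t/\sigma;1)$. **From now on we therefore take $\sigma=1$**, and write $g(t)=g(t;1)$. Let $\varphi$ be the standard normal density.

Put
$$h_l=e^{-a_ly_l-a_l^2/2},\qquad w=1-\prod_{l\in K}(1-h_l),\qquad \beta=1-\prod_{l\in K}\big(1-e^{-a_l^2}\big),$$
and define an estimator $T$ by
$$T_k=y_k\quad(k\in K),\qquad\qquad T_k=w\,y_k\quad(k\notin K).$$

**Theorem B.** *The estimator $T$ is unbiased, and every unbiased $U$ satisfies*
$$\mathbb E_a\|U-a\|^2=S+(N-S)\beta+\mathbb E_a\|U-T\|^2. \tag{1}$$
*Hence $B(a)=S+(N-S)\beta$, and $T$ is the unique minimizer up to null sets.*

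**Proof.**

*Step 1: $T$ is unbiased.* We have $\mathbb E_xh_l=e^{-a_lx_l}$, so by independence
$$\mathbb E_xw=1-\prod_{l\in K}\big(1-e^{-a_lx_l}\big). \tag{2}$$
Let $x\in\mathcal X_S$. For $k\in K$, clearly $\mathbb E_xT_k=x_k$. For $k\notin K$, independence gives $\mathbb E_xT_k=x_k\,\mathbb E_xw$. If $x_k\ne0$, sparsity forces $x_l=0$ for some $l\in K$, and then $\mathbb E_xw=1$. Thus $\mathbb E_xT_k=x_k$ in all cases.

*Step 2: differentiate unbiasedness.* Let $U$ be unbiased, and suppose that the line $b+\mathbb Re_k$ lies in $\mathcal X_S$. With $z=y_k-b_k$, unbiasedness at $b+te_k$ reads
$$\mathbb E_b\big[(U_k-b_k)\,e^{tz-t^2/2}\big]=t .$$
Differentiating at $t=0$ gives
$$\mathbb E_b\big[(U_k-b_k)(y_k-b_k)\big]=1. \tag{3}$$
To justify this, note that for $|t|\le1$ the derivative of the integrand is bounded in absolute value by $|U_k-b_k|(e^{2z}+e^{-2z})$. This bound is integrable under $p_b$, because $U$ is integrable under $p_{b\pm2e_k}$.

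*Step 3: expand the product.* For $J\subseteq K$, let $a^J$ be $a$ with the entries in $J$ set to zero. Since
$$h_l\,\varphi(y_l-a_l)=e^{-a_l^2}\varphi(y_l), \tag{4}$$
the function $p_a\prod_{l\in J}h_l$ is a constant multiple of $p_{a^J}$. When the product in $w$ is expanded, the term with $J=\emptyset$ cancels. Hence
$$w\,p_a=\sum_{\emptyset\ne J\subseteq K}c_J\,p_{a^J}$$
for some constants $c_J$. Integrating and using (2) gives $\sum_Jc_J=\mathbb E_aw=\beta$.

Let $k\notin K$. Each $a^J$ in the sum has at most $S-1$ nonzero entries, so (3) applies with $b=a^J$. Since $a_k=a^J_k=0$,
$$\mathbb E_a\big[(U_k-a_k)(T_k-a_k)\big]=\mathbb E_a[U_ky_kw]=\sum_Jc_J\,\mathbb E_{a^J}[U_ky_k]=\beta .$$
For $k\in K$, (3) applies with $b=a$, and the expectation on the left equals $1$. Summing over $k$,
$$\mathbb E_a\langle U-a,\,T-a\rangle=S+(N-S)\beta .$$
This holds for every unbiased $U$, including $U=T$. Taking expectations in
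$$\|U-a\|^2=2\langle U-a,T-a\rangle-\|T-a\|^2+\|U-T\|^2$$
now gives (1). The first two terms on the right are integrable, so (1) also holds when $U$ has infinite mean-squared error. ∎

## 3. Proof of Theorem A

By Theorem B, it remains only to estimate $\beta$.

If $\|a\|_0<S$, then $a_l=0$ for some $l\in K$. Hence $\beta=1$ and $B(a)=N$.

**Lower bound.** Every factor $1-e^{-a_l^2}$ lies in $[0,1]$, and one of them equals $1-e^{-\xi^2}$. Thus $\beta\ge e^{-\xi^2}$, and
$$B(a)\ge S+(N-S)e^{-\xi^2}.$$
This is stronger than the required bound.

**Upper bound.** Let $Z$ be standard normal and put $C=\cosh(tZ)$, so that $\mathbb EC=e^{t^2/2}$. The integrand defining $g$ is even and nonnegative, and $\sinh\cdot\tanh=\cosh-1/\cosh$. Jensen's inequality $\mathbb E[1/C]\ge1/\mathbb EC$ gives
$$0\le g(t)=e^{-t^2/2}\,\mathbb E[C-1/C]\le1-e^{-t^2}.$$
Therefore $\beta\le1-\prod_{l\in K}g(a_l)$. ∎

This completes the proof of the main theorem. It uses nothing from the sections below.

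## 4. Two remarks on the proof

**Where $w$ comes from.** The proof uses two properties of $w$. First, its mean is $1$ whenever some $x_l$ with $l\in K$ vanishes. Second, $wp_a$ is a linear combination of densities whose means have fewer than $S$ nonzero entries.

For a single index $l$, these requirements suggest the likelihood ratio $\varphi(y_l)/\varphi(y_l-a_l)$, scaled to have mean $1$ when $x_l=0$. That is exactly $h_l$. The expression $1-\prod_l(1-h_l)$ then combines the indices as inclusion–exclusion does for the indicator of a union.

**The lower bound alone.** For this, Step 2 and Cauchy–Schwarz suffice. Choose $l\in K$ with $|a_l|=\xi$. For $k\notin K$, equations (3) and (4) give
$$\mathbb E_a[U_k\,y_kh_l]=e^{-\xi^2}=\mathbb E_a[(y_kh_l)^2],$$
so $\mathbb E_aU_k^2\ge e^{-\xi^2}$. For $k\in K$, equation (3) gives $\mathbb E_a(U_k-a_k)^2\ge1$. Now sum over $k$.

## 5. The other results of [1]

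For completeness, we also prove the two remaining theorems of [1] and the interpretation given there of the upper bound.

**No unbiased estimator is optimal at every point** ([1, Theorem 2]). At $a=0$ we have $T=y$. By the uniqueness in Theorem B, an estimator optimal at every point would equal $y$ almost everywhere, so its mean-squared error would always be $N$. But if $\|a\|_0=S$, then $\beta<1$ and $B(a)<N$. ∎

**There are infinitely many unbiased estimators if $S<N$, and only one if $S=N$** ([1, Theorem 1]). If $S<N$, every $x\in\mathcal X_S$ has a zero entry. Hence
$$y+c\,e_1\prod_{l=1}^N\operatorname{sgn}(y_l)$$
is unbiased for every real $c$. This is a variant of the construction in [2].

For $S=N$ we use the usual completeness argument. If $U$ is unbiased, then $f=(U_k-y_k)p_0$ satisfies $\int f(y)e^{\langle x,y\rangle}dy=0$ for all $x\in\mathbb R^N$, with absolute convergence. The integral is therefore an entire function of $x\in\mathbb C^N$ and vanishes identically. Taking $x$ imaginary shows that the Fourier transform of $f$ is zero. Thus $U=y$ almost everywhere. ∎

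**The upper bound is a constrained minimum.** Let $\|a\|_0=S$. In [1], the upper bound is identified as the least mean-squared error at $a$ among unbiased estimators of the following form. For $k\in K$, $U_k=y_k$. For $k\notin K$, $U_k=y_k+D$, where $D$ depends only on the coordinates in $K\cup\{k\}$ and is odd in each of them.

To verify this, put $\tau=\prod_{l\in K}\tanh(a_ly_l)$. The function
$$\varphi(u-t)\big(1-\tanh(tu)\big)=e^{-t^2/2}\varphi(u)/\cosh(tu)$$
is even in $u$. Applying this one coordinate at a time shows that $\mathbb E_aF=\mathbb E_a[F\tau]$ for every integrable $F$ that is odd in each $y_l$, $l\in K$.

Taking $F=\tau$ gives $\mathbb E_a\tau^2=\mathbb E_a\tau=\prod_{l\in K}g(a_l)$. We may assume $\mathbb E_aD^2<\infty$, and then taking $F=y_kD$ gives
$$\mathbb E_a(y_k+D)^2=1-\prod_{l\in K}g(a_l)+\mathbb E_a(D+y_k\tau)^2 .$$
The last term vanishes for $D=-y_k\tau$, the choice made in [1]. This $D$ has the required symmetries. It has mean zero at every $x\in\mathcal X_S$, because $x$ vanishes at one of the $S+1$ indices in $K\cup\{k\}$. Summing over $k$ shows that the constrained minimum is exactly the upper bound in Theorem A. ∎
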